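# A short proof of the online threshold for dense Gaussian subtensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Gamarnik and Gong used the branching overlap gap property to bound the average of a $k\times\dots\times k$ subtensor that an online algorithm can find in a Gaussian tensor. We prove their bound in half a page from one conditional exponential moment. The result holds for all $n$ and $k$, with explicit constants. The theorem depends on a convention that their proof uses but their definition omits: an algorithm may not go back for entries it has passed over. We show that the statement is false without such a convention, and we determine how far back an algorithm may be allowed to go.

## 1. The problem and the results

Fix $p\ge2$, $n\ge 2$ and $1\le k\le n$. Let $G=(G_e)_{e\in[n]^p}$ have independent $N(0,1)$ entries, and write $G(A)=\sum_{e\in A}G_e$. Put

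$$
\kappa=\frac{2p}{p+1},\qquad \lambda=\sqrt{\frac{2\log n}{k^{p-1}}},\qquad n_s=\Big\lfloor \frac{sn}{k}\Big\rfloor,\qquad R_s=[n_s]^p,
$$

with $R_s=\varnothing$ for $s\le0$.

An *online algorithm* [1, Definition 2.2] builds sets $I_1,\dots,I_p\subset[n]$ in $k$ steps. At step $s$ it sees the entries in $R_s$ and, as a function of them, irrevocably adds one new index to each set. Its running time is unrestricted. Let $Q_s$ be the box $I_1\times\dots\times I_p$ after step $s$, with $Q_0=\varnothing$. Let $L_s=Q_s\setminus Q_{s-1}$ be the *layer* selected at step $s$. The objective is

$$
\operatorname{Ave}=G(Q_k)/k^p .
$$

We take algorithms to be deterministic. The upper bounds extend to randomized algorithms by conditioning on the random seed.

### Previous work

For slowly growing $k$, the best possible average is $(\sqrt p+o(1))\lambda$. See Bhamidi, Dey and Nobel [2] for $p=2$, and Hegade and Kızıldağ [4] and Erba et al. [5] for work on tensors. The Incremental Greedy Procedure (IGP) of Gamarnik and Li [3], extended to tensors in [1, 4, 5], reaches $(\kappa-o(1))\lambda$.

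The main theorem of Bhamidi, Gamarnik and Gong [1, Theorem 2.3] says that online algorithms do no better. If $k\to\infty$, then for each $\varepsilon>0$ there is $c=c(\varepsilon,p)>0$ such that

$$
\mathbb P\big[\operatorname{Ave}\ge(\kappa+\varepsilon+o(1))\lambda\big]\le e^{-ck\log n}. \tag{1}
$$

Their proof is the only one I know. It uses the branching overlap gap property of Huang and Sellke [6], following Du, Gong and Huang [7]. It builds a tree of correlated tensors and excludes a tree of good solutions by a first-moment estimate. It then bounds from below, by induction on the tree, the probability that the algorithm succeeds at all leaves.

### A necessary convention

Say that an algorithm has **no recall** if

$$
L_s\cap R_{s-1}=\varnothing\qquad\text{for all }s.
$$

This is the usual online rule that an item passed over is lost. It holds whenever the indices added at step $s$ come from the newly revealed block, as they do in IGP.

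The definition in [1] does not state this rule, and read without any such rule, (1) is false. An algorithm could find the best subtensor inside $R_1$ by exhaustive search and then announce it one layer at a time. Theorem 3 shows that this achieves $(\sqrt p-o(1))\lambda$, and $\sqrt p>\kappa$. The proof in [1] uses the rule tacitly, at the branching times of its tree; see Section 3.

### What is new

The main contribution is the short proof of the following form of (1).

**Theorem 1.** For every online algorithm with no recall and every $\varepsilon>0$,

$$
\mathbb P\Big[\operatorname{Ave}\ge\Big(\kappa+\varepsilon+\frac pk\Big)\lambda\Big]\le e^{-2\varepsilon k\log n}.
$$

Thus (1) holds with $c=2\varepsilon$ and error term $p/k$, with no condition on the growth of $k$. The proof uses one run of the algorithm on one tensor, and Section 2 contains all of it.

The remaining sections show that the convention loses nothing from [1] and cannot be dropped. Theorem 2 extends the calculation to every online algorithm, with a correction term for recall. The correction vanishes in the setting that the proof in [1] requires.

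To measure recall, say that an algorithm has **window $h$** if $L_s\cap R_{s-h}=\varnothing$ for all $s$. Window $1$ means no recall, and window $k$ is no restriction. When $k\to\infty$ and $k=n^{o(1)}$, Theorems 2 and 3 show that (1) holds for all algorithms with window $h$ if and only if $h=o(k)$.

## 2. Proof of Theorem 1

The idea is that, given the past, step $s$ chooses among at most $n^p$ centered Gaussian sums. We combine the textbook exponential-moment bound for a maximum [8, §2.5] with the iteration familiar from the Azuma–Hoeffding inequality.

Let $\mathcal H_s$ be the $\sigma$-field generated by the entries in $R_s\cup Q_s$. The box $Q_s$ is determined by the entries in $R_s$. Hence, given $\mathcal H_s$, the entries outside $R_s\cup Q_s$ are still independent standard Gaussians. Put

$$
X_s=G(L_s),\qquad \lambda_s=\sqrt{\frac{2\log n}{s^{p-1}}},\qquad b_s=p\sqrt{2s^{p-1}\log n}.
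$$

Given $\mathcal H_{s-1}$, the layer $L_s$ belongs to a known list of at most $n^p$ sets $L$, one for each permitted choice of $p$ new indices. Each such $L$ has $s^p-(s-1)^p\le ps^{p-1}$ elements and avoids $R_{s-1}\cup Q_{s-1}$. Therefore

$$
\mathbb E\big[e^{\lambda_sX_s}\mid\mathcal H_{s-1}\big]
\le\sum_L\mathbb E\big[e^{\lambda_sG(L)}\mid\mathcal H_{s-1}\big]
\le n^p\,e^{\lambda_s^2ps^{p-1}/2}
=n^{2p}=e^{\lambda_sb_s}. \tag{2}
$$

Since $\lambda\le\lambda_s$, Jensen's inequality for the concave function $x\mapsto x^{\lambda/\lambda_s}$ gives

$$
\mathbb E\big[e^{\lambda(X_s-b_s)}\mid\mathcal H_{s-1}\big]\le1 .
$$

Each $X_s$ is $\mathcal H_s$-measurable, so the tower property gives $\mathbb E\,e^{\lambda\sum_s(X_s-b_s)}\le1$. By Markov's inequality,

$$
\mathbb P\Big[\sum_sX_s\ge\sum_sb_s+\varepsilon\lambda k^p\Big]\le e^{-\varepsilon\lambda^2k^p}=e^{-2\varepsilon k\log n}. \tag{3}
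$$

Finally, $\sum_sX_s=k^p\operatorname{Ave}$, and

$$
\sum_{s=1}^kb_s\le p\sqrt{2\log n}\,\Big(\int_0^kx^{(p-1)/2}\,dx+k^{(p-1)/2}\Big)=\Big(\kappa+\frac pk\Big)\lambda k^p. \qquad\blacksquare
$$

**Remark.** The proof uses only that the entries are independent and satisfy $\mathbb Ee^{\theta G_e}\le e^{\theta^2/2}$ for $\theta\ge0$. It therefore covers sub-Gaussian entries with variance proxy $1$. It also works for any deterministic revealing schedule $\varnothing=R_0\subset R_1\subset\dots\subset R_k$. One example is $R_s=[s\lfloor n/k\rfloor]^p$, which matches the rounding of the IGP blocks in [1].

## 3. Algorithms with recall

Fix integers $0=s_0<s_1<\dots<s_N=k$, and call steps $s_{t-1}+1,\dots,s_t$ *phase $t$*. An entry selected in phase $t$ is *stale* if it lies in $R_{s_{t-1}}$, that is, if it was revealed before the phase began. Let $\rho$ be the (random) fraction of the $k^p$ output entries that are stale. Put

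$$
\alpha_t=\frac{s_t}{k},\qquad \Delta=\max_t(\alpha_t-\alpha_{t-1}),\qquad
K=\sum_{t=1}^N\sqrt{p(\alpha_t-\alpha_{t-1})(\alpha_t^p-\alpha_{t-1}^p)}.
$$

Comparing an upper Riemann sum with $\int_0^1px^{(p-1)/2}dx=\kappa$ gives

$$
K\le\sum_t(\alpha_t-\alpha_{t-1})\,p\alpha_t^{(p-1)/2}\le\kappa+p\Delta. \tag{4}
$$

**Theorem 2.** For every online algorithm, every fixed choice of phases and every $\varepsilon>0$,

$$
\mathbb P\Big[\operatorname{Ave}\ge\Big(K+\varepsilon+\sqrt{(p+2\varepsilon)\rho}\Big)\lambda\Big]\le2e^{-2\varepsilon k\log n}.
$$

If $\rho=0$ almost surely, the leading factor $2$ can be omitted.

*Proof.* We repeat Section 2 with phases in place of steps. Let $X_t$ be the sum of the non-stale entries selected in phase $t$. Set $d_t=s_t-s_{t-1}$ and $v_t=s_t^p-s_{t-1}^p$, and now put

$$
\lambda_t=\sqrt{\frac{2pd_t\log n}{v_t}},\qquad b_t=\sqrt{2pd_tv_t\log n}.
$$

Given $\mathcal H_{s_{t-1}}$, the variable $X_t$ is the sum over one of at most $n^{pd_t}$ known sets. Each has at most $v_t$ elements and avoids $R_{s_{t-1}}\cup Q_{s_{t-1}}$. So (2) becomes

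$$
\mathbb E\big[e^{\lambda_tX_t}\mid\mathcal H_{s_{t-1}}\big]\le n^{pd_t}e^{\lambda_t^2v_t/2}=n^{2pd_t}=e^{\lambda_tb_t}.
$$

Since $v_t\le pd_tk^{p-1}$, we have $\lambda\le\lambda_t$. Hence (3) follows as before, now with $\sum_tb_t=K\lambda k^p$. This settles the case $\rho=0$.

The set of stale entries is determined by the sequence of $pk$ chosen indices. It therefore belongs to a deterministic family of at most $n^{pk}$ sets. For each fixed set $T$, the Gaussian tail bound gives

$$
\mathbb P\Big[G(T)>\sqrt{2(p+2\varepsilon)|T|\,k\log n}\Big]\le n^{-(p+2\varepsilon)k}.
$$

By a union bound, outside an event of probability at most $n^{-2\varepsilon k}$, the stale entries sum to at most $\sqrt{(p+2\varepsilon)\rho}\,\lambda k^p$. Adding the stale and non-stale parts proves the theorem. $\blacksquare$

**Comparison with the original argument.** The proof in [1] chooses phases with $K\le\kappa+\varepsilon/10$. At the start of each phase after the first, it branches into copies that share the revealed entries and have independent unrevealed entries. Its Proposition 4.2 treats the entries selected during that phase by different copies as distinct independent Gaussians.

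This is guaranteed only when $\rho=0$. Indeed, suppose that some stale entry is selected with positive probability. Two sibling copies are conditionally independent and identically distributed, so with positive probability both select it. It is then the same Gaussian variable in both copies.

When $\rho=0$ for these phases, Theorem 2 applied with $9\varepsilon/10$ gives (1) with $c=9\varepsilon/5$.

**Corollary.** If $h=o(k)$, then (1) holds for all online algorithms with window $h$, with $c=\varepsilon$ for large $n$.

*Proof.* Use phases of length $\ell=\lceil\sqrt{hk}\,\rceil$, the last possibly shorter. Then $\Delta\le2\sqrt{h/k}$.

The first phase has no stale entries, and there are at most $k/\ell$ other phases. In each of them, only the first $h$ layers can contain stale entries. Every layer has at most $pk^{p-1}$ entries. Hence

$$
\rho\le ph/\ell\le p\sqrt{h/k}.
$$

Now apply Theorem 2 and (4). $\blacksquare$

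## 4. Sharpness, and failure under unrestricted recall

**Theorem 3.** Suppose that $k\to\infty$, $k=n^{o(1)}$, $1\le h\le k$ and $h/k\to\delta\in[0,1]$. There is an online algorithm with window $h$ such that, for every $\varepsilon>0$, with probability tending to $1$,

$$
\operatorname{Ave}\ge\Big(\kappa+(\sqrt p-\kappa)\,\delta^{(p+1)/2}-\varepsilon\Big)\lambda .
$$

For $h=1$ this is the known guarantee for IGP [1, 3, 4], and it shows that $\kappa$ in Theorem 1 is optimal. For $h=k$ it is the counterexample from Section 1. More generally, if $h\ne o(k)$, then passing to a subsequence with $\delta>0$ shows that (1) fails.

We use Slepian's inequality [9] in the following form. Let $(U_i)$ and $(V_i)$ be finite centered Gaussian families with $\mathbb EU_i^2=\mathbb EV_i^2$ and $\mathbb EU_iU_j\le\mathbb EV_iV_j$ for all $i,j$. Then $\mathbb P[\max_i U_i\ge x]\ge\mathbb P[\max_i V_i\ge x]$ for every real $x$.

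*Proof.* Fix $\eta\in(0,1)$, and put $\tau=(1-\eta)\sqrt{2\log n}$ and $M=\lfloor n/k^2\rfloor=n^{1-o(1)}$. A standard Gaussian exceeds $\tau$ with probability $n^{-(1-\eta)^2-o(1)}$. So, for independent standard Gaussians $g_1,\dots,g_M$,

$$
\mathbb P\big[\max_i g_i<\tau\big]\le\exp\big(-n^{1-(1-\eta)^2-o(1)}\big)=o(1/n). \tag{5}
$$

*Steps $1,\dots,h$.* The algorithm finds the $h\times\dots\times h$ box of largest sum inside $R_1$ and announces it one layer at a time. This respects window $h$, because $R_{s-h}=\varnothing$ for $s\le h$.

To estimate this sum, let $I=(I_1,\dots,I_p)$ range over tuples of $h$-element subsets of $[n_1]$. With independent standard Gaussians $g_{j,i}$, define

$$
U_I=h^{-p/2}\,G(I_1\times\dots\times I_p),\qquad V_I=(ph)^{-1/2}\sum_{j=1}^p\sum_{i\in I_j}g_{j,i}.
$$

Both families have variance $1$. Writing $a_j=|I_j\cap I'_j|/h\in[0,1]$, we have

$$
\mathbb EU_IU_{I'}=\prod_ja_j\le\frac1p\sum_ja_j=\mathbb EV_IV_{I'} .
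$$

Fix $h$ disjoint subsets of $[n_1]$ of size $M$, and let $I_j$ consist of the maximizers of $g_{j,\cdot}$ in these subsets. By (5) and a union bound, this choice has $V_I\ge\sqrt{ph}\,\tau$ with probability $1-o(1)$. By Slepian's inequality, with probability $1-o(1)$,

$$
G(Q_h)=h^{p/2}\max_IU_I\ge\sqrt p\,h^{(p+1)/2}\tau .
$$

*Steps $s>h$.* The algorithm runs IGP. For $j=1,\dots,p$ in turn, it adds to $I_j$ the index in $(n_{s-1},n_s]$ that increases the sum the most. These steps use no recall.

There are at least $M$ candidate indices. The slices they would add are pairwise disjoint and have a common size of at least $(s-1)^{p-1}$. They also avoid every entry examined so far, since those entries have $j$-th coordinate at most $n_{s-1}$. Given the entries examined so far, the slice sums are therefore independent centered Gaussians. By (5) and a union bound, with probability $1-o(1)$, each of these at most $pk$ additions gains at least $(s-1)^{(p-1)/2}\tau$.

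Combining the two stages, with probability $1-o(1)$,

$$
\begin{aligned}
G(Q_k)&\ge\tau\Big(\sqrt p\,h^{(p+1)/2}+p\sum_{s=h+1}^k(s-1)^{(p-1)/2}\Big)\\
&=(1-\eta)\Big(\sqrt p\,\delta^{(p+1)/2}+\kappa\big(1-\delta^{(p+1)/2}\big)+o(1)\Big)\lambda k^p .
\end{aligned}
$$

The algorithm does not depend on $\eta$, so taking $\eta$ small completes the proof. $\blacksquare$

## References

1. S. Bhamidi, D. Gamarnik and S. Gong, *Finding a dense submatrix of a random matrix. Sharp bounds for online algorithms*, arXiv:2507.19259 (2025); Electron. Commun. Probab. 31 (2026). Statement numbers and comments on the definition refer to the July 2025 arXiv version. I have not seen the journal text.
2. S. Bhamidi, P. S. Dey and A. B. Nobel, *Energy landscape for large average submatrix detection problems in Gaussian random matrices*, Probab. Theory Related Fields 168 (2017).
3. D. Gamarnik and Q. Li, *Finding a large submatrix of a Gaussian random matrix*, Ann. Statist. 46 (2018), 2511–2561.
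4. A. Hegade K. R. and E. C. Kızıldağ, *Large average subtensor problem: ground-state, algorithms, and algorithmic barriers*, arXiv:2506.17118.
5. V. Erba, N. M. Kupferschmid, R. Pérez Ortiz and L. Zdeborová, *The maximum-average subtensor problem: equilibrium and out-of-equilibrium properties*, arXiv:2506.15400.
6. B. Huang and M. Sellke, *Tight Lipschitz hardness for optimizing mean field spin glasses*, Comm. Pure Appl. Math. 78 (2025).
7. H. Du, S. Gong and R. Huang, *The algorithmic phase transition of random graph alignment problem*, arXiv:2307.06590.
8. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities: A Nonasymptotic Theory of Independence*, Oxford University Press, 2013.
9. D. Slepian, *The one-sided barrier problem for Gaussian noise*, Bell System Tech. J. 41 (1962), 463–501.
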